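\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gm}{\Gamma}
\newcommand{\h}{\mathcal{H}}

\title{\bf A Short Proof of Palma's Theorem on Enveloping $C^*$-Algebras of Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Palma proved that if every double coset of a Hecke pair $(G,\gm)$ generates a finite co-hereditary set, then the Hecke algebra $\h(G,\gm)$ has an enveloping $C^*$-algebra, equal to $C^*(L^1(G,\gm))$. We deduce this from a single estimate, applied to the double coset whose norm in a representation is largest relative to its $L^1$-norm. The same estimate gives Palma's boundedness theorem for general $^*$-algebras, with an explicit constant.
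\end{abstract}

\section*{Introduction}

Let $(G,\gm)$ be a \emph{Hecke pair}, that is, a group with a subgroup such that each double coset contains only finitely many left cosets. The double cosets span a convolution $^*$-algebra, the \emph{Hecke algebra} $\h(G,\gm)$, whose $C^*$-completions have been much studied since the work of Bost and Connes \cite{bc}. Hall \cite{hall} showed that a largest completion $C^*(G,\gm)$ need not exist. Its existence, and its relation to the other completions, govern the correspondence between representations of $\h(G,\gm)$ and of $G$ (\cite{hall}, \cite{klq}).

Palma \cite{palma} found a criterion that covers many pairs at once. Call a set $X$ of double cosets \emph{co-hereditary} if $b^**b$ lies in the span of $X$ for every $b\in X$. His main theorem \cite[Theorem 3.1]{palma} says that if each double coset lies in a finite co-hereditary set, then $C^*(G,\gm)$ exists and equals $C^*(L^1(G,\gm))$. It applies, for instance, when $\gm$ is subnormal in $G$, and it is used in \cite{palma2} to establish Hall's correspondence for nilpotent groups.

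The proof in \cite{palma}, the only one we know of, has two stages. Existence is obtained by showing that a system of quadratic inequalities has a bounded solution set. The $L^1$-norms of the double cosets are then shown to form the largest solution. This second stage computes the structure constants, linearizes the system along tangent hyperplanes, proves that the resulting matrix is invertible, and shows by induction on its size that the inverse has non-negative entries.

We replace both stages by the following observation. Fix a $^*$-representation $\pi$ and a finite co-hereditary set $X$, and let $b\in X$ maximize the ratio $\|\pi(b)\|/\|b\|_{L^1}$, with maximum $M$. Double cosets are disjoint, so $\|\pi(f)\|\leq M\|f\|_{L^1}$ for all $f$ in the span of $X$. Taking $f=b^**b$ gives
\begin{align*}
 M^2\|b\|_{L^1}^2 \;=\; \|\pi(b^**b)\| \;\leq\; M\|b^**b\|_{L^1} \;\leq\; M\|b\|_{L^1}^2\,.
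\end{align*}
Hence $M\leq 1$. Thus $\pi$ is $L^1$-contractive, and the theorem follows. Neither the values nor the signs of the structure constants are needed.

Improving a bound by means of $M^2\leq M$ is a classical device. It is one way to see that a continuous $^*$-representation of a normed $^*$-algebra is contractive, and it is familiar from the theory of bounded positive definite functions on semigroups (see \cite[Chapter 4]{bcr}). Co-hereditary sets, the choice of the $L^1$-norm as the bound, and the use of a unit vector to handle unbounded representations all come from \cite{palma}. Our contribution is to notice that the classical device can be applied to one finite co-hereditary set at a time, before any continuity is known.

Section \ref{prelim} contains the definitions. In Section \ref{general} we prove the estimate in an arbitrary $^*$-algebra, allowing unbounded representations, so that it also yields the other main result of \cite{palma}. In Section \ref{hecke} we deduce the theorem on Hecke algebras, and Section \ref{remarks} has some closing remarks. No result of \cite{palma} is used. Statements from that paper are numbered as in its arXiv version.

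\section{Preliminaries}
\label{prelim}

\subsection{Preliminaries on $^*$-Algebras}

Our terminology is that of \cite{palmer}. A \emph{pre-$^*$-representation} of a $^*$-algebra $\A$ is a homomorphism $\pi$ into the linear operators on an inner product space $\mathscr{V}$ such that $\langle\pi(a)\xi,\eta\rangle=\langle\xi,\pi(a^*)\eta\rangle$ for all $a\in\A$ and $\xi,\eta\in\mathscr{V}$. It is a \emph{$^*$-representation} if $\mathscr{V}$ is a Hilbert space and every $\pi(a)$ is bounded. We call $\A$ a \emph{$BG^*$-algebra} if all its pre-$^*$-representations act by bounded operators.

Put $\|a\|_u:=\sup_\pi\|\pi(a)\|$, with $\pi$ ranging over the $^*$-representations of $\A$. If this is finite for every $a$, the Hausdorff completion of $(\A,\|\cdot\|_u)$ is called the \emph{enveloping $C^*$-algebra} of $\A$. We will use the textbook fact that, in a Banach $^*$-algebra with isometric involution, $\|a\|_u\leq\|a\|$ for all $a$ \cite[1.3.7]{dixmier}.

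\subsection{Preliminaries on Hecke Algebras}

We use the conventions of \cite{klq} and \cite{palma}. For a Hecke pair $(G,\gm)$, let $L(g)$ be the number of left cosets in $\gm g\gm$, and let $\Delta(g):=L(g)/L(g^{-1})$.

\begin{df}
The \emph{Hecke algebra} $\h(G,\gm)$ consists of the $\gm$-biinvariant functions $G\to\mathbb{C}$ supported on finitely many double cosets. Its product, involution and \emph{$L^1$-norm} are
\begin{gather*}
 (f_1*f_2)(g):=\sum_{h\gm\in G/\gm}f_1(h)f_2(h^{-1}g)\,,\qquad
 f^*(g):=\Delta(g^{-1})\overline{f(g^{-1})}\,,\\
 \|f\|_{L^1}:=\sum_{g\gm\in G/\gm}|f(g)|=\sum_{\gm g\gm\in\gm\backslash G/\gm}|f(g)|\,L(g)\,.
\end{gather*}
\end{df}

The double cosets, identified with their characteristic functions, form a basis of $\h(G,\gm)$. Distinct double cosets $b_1,\dots,b_n$ have disjoint supports, so
\begin{align}
\label{additive}
 \Big\|\sum_j\lambda_jb_j\Big\|_{L^1}=\sum_j|\lambda_j|\,\|b_j\|_{L^1}\qquad(\lambda_j\in\mathbb{C})\,.
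\end{align}
We also have the usual properties
\begin{align}
\label{normed}
 \|f_1*f_2\|_{L^1}\leq\|f_1\|_{L^1}\|f_2\|_{L^1}\,,\qquad \|f^*\|_{L^1}=\|f\|_{L^1}\,.
\end{align}
The first holds because $g\gm\mapsto h^{-1}g\gm$ permutes $G/\gm$, and the second because $\Delta(g^{-1})L(g)=L(g^{-1})$. The completion $L^1(G,\gm)$ is therefore a Banach $^*$-algebra with isometric involution. Its enveloping $C^*$-algebra is written $C^*(L^1(G,\gm))$. That of $\h(G,\gm)$, when it exists, is written $C^*(G,\gm)$.

\subsection{Preliminaries on Directed Graphs}

\begin{df}[\cite{palma}]
Let $\B$ be a basis of a $^*$-algebra. Draw an edge from $a\in\B$ to $b\in\B$ when $b$ has a non-zero coefficient in $a^*a$. A set $X\subseteq\B$ is \emph{co-hereditary} if no edge leaves it, or equivalently if $a^*a\in\operatorname{span}X$ for all $a\in X$. The co-hereditary set \emph{generated} by $a$ is the smallest one containing $a$.
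\end{df}

In a Hecke algebra the basis is always the set of double cosets.

\section{A Norm Estimate in $^*$-Algebras}
\label{general}

Let $b_1,\dots,b_n$ be elements of a $^*$-algebra $\A$ satisfying
\begin{align}
\label{relations}
 b_i^*b_i=\sum_{j=1}^n\lambda_{ij}\,b_j\qquad(1\leq i\leq n)
\end{align}
for some $\lambda_{ij}\in\mathbb{C}$. The elements of a finite co-hereditary set are an example.

\begin{thm}
\label{estimate}
Assume (\ref{relations}), and let $w_1,\dots,w_n>0$ be such that
\begin{align}
\label{weights}
 \sum_{j=1}^n|\lambda_{ij}|\,w_j\leq w_i^2\qquad(1\leq i\leq n)\,.
\end{align}
Then $\|\pi(b_i)\|\leq w_i$ for every $i$ and every pre-$^*$-representation $\pi$ of $\A$.
\end{thm}

\begin{proof}
Fix a unit vector $\xi$. Let $M:=\max_j\|\pi(b_j)\xi\|/w_j$, and choose an index $i$ at which the maximum is attained. By (\ref{relations}), the Cauchy--Schwarz inequality and (\ref{weights}),
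\begin{align*}
 M^2w_i^2=\langle\pi(b_i^*b_i)\xi,\xi\rangle
 \leq\sum_j|\lambda_{ij}|\,\|\pi(b_j)\xi\|
 \leq M\sum_j|\lambda_{ij}|\,w_j
 \leq Mw_i^2\,.
\end{align*}
So $M\leq1$, that is, $\|\pi(b_j)\xi\|\leq w_j$ for all $j$.
\end{proof}

Constant weights give a quantitative form of \cite[Theorem 2.1]{palma}, which asserts that the $b_i$ are bounded in every pre-$^*$-representation and have finite universal norm.

\begin{cor}
Assume (\ref{relations}), and put $c:=\max_i\sum_j|\lambda_{ij}|$. Then $\|\pi(b_i)\|\leq c$ for every $i$ and every pre-$^*$-representation $\pi$ of $\A$.
\end{cor}

\begin{proof}
Condition (\ref{weights}) holds with $w_1=\dots=w_n=t$ for every $t>c$.
\end{proof}

\section{The Isomorphism $C^*(G,\gm)\cong C^*(L^1(G,\gm))$}
\label{hecke}

To obtain Palma's main theorem we take the $L^1$-norms as weights.

\begin{thm}[Palma]
\label{main}
Suppose that each double coset of a Hecke pair $(G,\gm)$ generates a finite co-hereditary set. Then $\h(G,\gm)$ is a $BG^*$-algebra, $C^*(G,\gm)$ exists, and the inclusion $\h(G,\gm)\subseteq L^1(G,\gm)$ induces an isomorphism
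\begin{align*}
 C^*(G,\gm)\cong C^*(L^1(G,\gm))\,.
\end{align*}
\end{thm}

\begin{proof}
Let $b_1,\dots,b_n$ be the distinct elements of a finite co-hereditary set, so that (\ref{relations}) holds, and put $w_i:=\|b_i\|_{L^1}$. By (\ref{additive}) and (\ref{normed}),
\begin{align*}
 \sum_j|\lambda_{ij}|\,w_j=\|b_i^**b_i\|_{L^1}\leq w_i^2\,.
\end{align*}
Theorem \ref{estimate} gives $\|\pi(b_i)\|\leq\|b_i\|_{L^1}$ for every pre-$^*$-representation $\pi$. Every double coset belongs to such a set, so the triangle inequality and (\ref{additive}) yield
\begin{align}
\label{contractive}
 \|\pi(f)\|\leq\|f\|_{L^1}\qquad\text{for all }f\in\h(G,\gm)\,.
\end{align}
Hence $\h(G,\gm)$ is a $BG^*$-algebra and $C^*(G,\gm)$ exists.

By (\ref{contractive}), each $^*$-representation of $\h(G,\gm)$ extends to $L^1(G,\gm)$. Conversely, each $^*$-representation of $L^1(G,\gm)$ restricts to $\h(G,\gm)$. The two universal norms therefore agree on $\h(G,\gm)$. This subalgebra is dense in $L^1(G,\gm)$ for the $L^1$-norm, hence also for the smaller universal norm, so the two completions coincide.
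\end{proof}

\section{Final Remarks}
\label{remarks}

\begin{enumerate}
\item The bound is sharp. The map $f\mapsto\sum_{g\gm\in G/\gm}f(g)$ is a one-dimensional $^*$-representation, by the same two facts that gave (\ref{normed}). Thus $\|\gm g\gm\|_u=L(g)$ whenever $\gm g\gm$ generates a finite co-hereditary set.

\item The Hecke pair entered the proof of Theorem \ref{main} only through (\ref{additive}) and (\ref{normed}). The theorem therefore holds for any $^*$-algebra with a basis and a norm having these two properties, with the norm completion in place of $L^1(G,\gm)$. The structure constants may be arbitrary complex numbers. The argument of \cite{palma} uses in addition that they are non-negative and that $\|b^**b\|_{L^1}=\|b\|_{L^1}^2$ for every double coset $b$.

\item Finiteness of the co-hereditary set serves only to guarantee that the maximum $M$ exists. It cannot simply be omitted, since the Hecke algebra of $(SL_2(\mathbb{Q}_p),SL_2(\mathbb{Z}_p))$ has no enveloping $C^*$-algebra \cite[Proposition 2.21]{hall}.
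\end{enumerate}

\end{document}
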